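\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bbC}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Elliptic solutions of Kahan--Hirota--Kimura maps]
{Elliptic solutions of the discrete three wave system, Kirchhoff system and Lagrange top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial value problem for two families of birational maps: the
Kahan--Hirota--Kimura discretizations of the three wave system with arbitrary detunings,
and of the system $\dot v=M(z)v$, $\dot w=-M(z)w$, $\dot z=\det(v,w)$, where $M$ is a linear
$2\times2$ pencil of constant trace. Generic orbits are expressed through sigma-functions.
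The elliptic curve and the shift are given by explicit algebraic functions of the initial
point. The discrete Volterra chains with 3 and 4 particles, solved by Petrera, Pfadler and
Suris, are restrictions of these maps. The second family also contains the discrete Kirchhoff
system and Lagrange top, whose solution these authors posed as a problem. The proofs use no
computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the explicit integration of birational maps produced by the scheme
of Kahan \cite{K} and of Hirota and Kimura \cite{HK}. For a quadratic system
$\dot x=Q(x)+Bx+c$, this \emph{HK-discretization} reads
\[
\wt x-x=2\ep Q(x,\wt x)+\ep B(x+\wt x)+2\ep c,
\]
where $Q(\cdot,\cdot)$ is the symmetric bilinear form of $Q$. The equations are linear in
$\wt x$ and in $x$. The scheme commutes with affine changes of variables and with restriction
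to invariant affine subspaces.

A model example is the periodic Volterra chain
\begin{equation}\label{VC}
\dot q_n=q_n(q_{n+1}-q_{n-1}),\qquad n\in\mathbb Z/N\mathbb Z .
\end{equation}
Petrera, Pfadler and Suris \cite{PPS} found sigma-function solutions of its HK-discretization
dVC$_N$ for $N=3,4$. They obtained an Ansatz from computer experiments and proved that it
satisfies the equations of motion. The passage from an initial point to the parameters of the
Ansatz was carried out for $N=3$ only, by Fedorov in the appendix to \cite{PPS}. The discrete
Lagrange top and the discrete Kirchhoff system are proposed there as the next cases to solve.

The discrete Lagrange top and its integrals are due to Kimura and Hirota \cite{KH}. Its
solutions were studied in \cite{KH,Ki}, and those of the discrete Kirchhoff system in
\cite{Pf}, with the help of computer algebra. We claim no priority for the fact that elliptic
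functions occur in these two cases. Integrals of both maps, of the discrete three wave system
without detuning and of the discrete two-spin Gaudin model are collected in \cite{PPS2}; see
also \cite{PS}. The elliptic geometry of HK maps in dimensions two and three is the subject of
\cite{PSS,ASW}. We are not aware of a closed solution of the initial value problem for any of
the four maps just listed, or for dVC$_4$.

Our goal is to give such a solution for two families which contain all these maps. The first
is the three wave system with detunings $a_1,a_2,a_3\in\bbC$:
\begin{equation}\label{TW}
\dot x_i=a_ix_i+y_jy_k,\qquad \dot y_i=-a_iy_i+x_jx_k,
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$ throughout. The second is
\begin{equation}\label{M}
\dot v=M(z)v,\qquad \dot w=-M(z)w,\qquad \dot z=\det(v,w),
\end{equation}
where $v,w\in\bbC^2$, $z\in\bbC$, and $M(z)=M_0+zM_1$ is a $2\times 2$ matrix with
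$\tr M_1=0$.

\begin{theorem}\label{main}
Let $\ep\ne0$. For \eqref{TW}, assume $\ep(a_1,a_2,a_3)\neq\pm(1,1,1)$. For \eqref{M}, assume
that the determinant of the traceless part of $M(z)$ is a non-constant polynomial with simple
roots. Then the HK-discretization is a birational map with three independent rational
integrals. The orbit of every initial point outside a proper algebraic subset is given by the
explicit formulas of Theorem \ref{thTW}, \ref{thQ} or \ref{thL}.
\end{theorem}

The maps dVC$_3$ and dVC$_4$ are restrictions of the first and of the second family,
respectively (Section \ref{sVC}). The Kirchhoff system, the Lagrange top and the Gaudin model
belong to the second family (Section \ref{sTop}). For the two tops we also prove that the
discrete Wronskians of all orders are linearly dependent along orbits, as predicted in
\cite{PS}.

\section{Outline of the method}

Our Ans\"atze are built from Hermite's solution $\Phi$ of the Lam\'e equation. This function is
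familiar from the classical theory of tops and from elliptic Calogero--Moser systems
\cite{WW,Kr}, and so is the practice of proving identities by comparing residues. In our case
such a comparison turns the equations of motion into \emph{linear} conditions on the values of
$\Phi$ at small multiples of the shift $\delta$. The main observation is that these values can
be prescribed at will, and that the elliptic curve is an explicit function of them. They can
therefore be computed from the initial point, and no search for algebraic relations is needed.

We absorb the step size by the substitutions $(x_i,y_i,a_i)\mapsto\ep(x_i,y_i,a_i)$ in
\eqref{TW} and $(M,w)\mapsto\ep(M,w)$ in \eqref{M}. Thus $\ep=1$ until Section \ref{sVC}.
``Generic'' means ``outside a proper algebraic subset''.

Suppose that a meromorphic function $x(u)$ satisfies the equations of a HK map $f$ with
$\wt x=x(u+\delta)$. Then $f^n(x(u_0))=x(u_0+n\delta)$ as long as the linear systems defining
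the iterates are non-singular. We then say that the orbit of $x(u_0)$ is \emph{given by} $x(u)$.

\section{Hermite's function}

A smooth cubic $Y^2=X^3+b_2X^2+b_1X+b_0$ is uniformized by $X=\wp(u)-b_2/3$, $Y=\wp'(u)/2$,
with
\begin{equation}\label{g2g3}
g_2=\tfrac43b_2^2-4b_1,\qquad g_3=-\tfrac8{27}b_2^3+\tfrac43b_1b_2-4b_0 .
\end{equation}
We write $u\leftrightarrow(X,Y)$ and denote the period lattice by $\Gamma$. For
$\kappa\notin\Gamma$ and $\nu\in\bbC$, set
\[
\Phi(u)=\Phi(u;\kappa,\nu)=\frac{\sigma(u+\kappa)}{\sigma(u)\sigma(\kappa)}\,e^{\nu u}.
\]
This function has residue 1 at $u=0$, and acquires constant multipliers under shifts by
periods. An entire function with the same multipliers is zero: its quotient by $\Phi$ is
elliptic, has at most one simple pole, and vanishes at $u=0$. Hence a function with these
multipliers and simple poles is determined by its residues.

The classical addition theorems \cite[Ch.~XX]{WW} give
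\begin{gather}
\Phi(u)\Phi(-u)=\wp(\kappa)-\wp(u),\label{F1}\\
\Phi(u)\Phi(s)=\Phi(u+s)\bigl(\zeta(u)+\zeta(s)+\zeta(\kappa)-\zeta(u+s+\kappa)\bigr),\label{F2}\\
\zeta(u+s)-\zeta(u)-\zeta(s)=\frac12\,\frac{\wp'(u)-\wp'(s)}{\wp(u)-\wp(s)}.\label{F3}
\end{gather}
The square of \eqref{F3} equals $\wp(u)+\wp(s)+\wp(u+s)$.

The following lemma will be used for system \eqref{M}. Fix $a\in\bbC$. To a quadruple
$(\chi,\Delta,\tau,r)\in\bbC^4$ we attach the numbers
\begin{equation}\label{phi}
\begin{gathered}
\varphi_{\pm1}=\chi\pm\Delta,\qquad \varphi_{\pm2}=\mp\tau-\chi+ar,\qquad \theta=\tau-2\Delta+r,\\
\eta=\theta\varphi_1\varphi_{-1}+\tfrac12(\varphi_2\varphi_{-1}^2-\varphi_{-2}\varphi_1^2),
\end{gathered}
\end{equation}
and the cubic
\begin{equation}\label{E}
Y^2=X^3+(\varphi_2\varphi_{-2}-\varphi_1\varphi_{-1})X^2+(\theta X-\eta)^2 .
\end{equation}
We call the quadruple \emph{admissible} if $\Delta\varphi_1\varphi_{-1}\eta\ne0$ and \eqref{E}
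is smooth. Multiplying the quadruple by $c\ne0$ amounts to $(X,Y)\mapsto(c^2X,c^3Y)$ and
preserves admissibility.

\begin{lemma}\label{lemE}
For every $a$, a generic quadruple is admissible. For an admissible quadruple, let
\[
\delta\leftrightarrow(0,\eta),\qquad
\kappa\leftrightarrow\bigl(\varphi_1\varphi_{-1},\,
-\tfrac12(\varphi_2\varphi_{-1}^2+\varphi_{-2}\varphi_1^2)\bigr),
\]
and choose $\nu$ so that $\Phi(\delta)=\varphi_1$. Then $\Phi(n\delta)=\varphi_n$ for
$n=\pm1,\pm2$, we have $2\zeta(\delta)-\zeta(2\delta)=\theta$, and
\begin{equation}\label{star}
\varphi_{\pm1}\bigl(\zeta(\kappa)\pm\zeta(\delta)-\zeta(\kappa\pm\delta)\bigr)
=\varphi_{\pm2}\varphi_{\mp1}\pm\theta\varphi_{\pm1}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find one admissible quadruple. Take $\chi=0$ and $\tau=2\Delta-r$. Then
$\theta=0$, $\eta=-\tau\Delta^2$, and the cubic is $Y^2=X^3+bX^2+\eta^2$ with
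$b=a^2r^2+\Delta^2-\tau^2$. It is smooth if $\eta(4b^3+27\eta^2)\ne0$. On the lines $\Delta=0$
and $\tau=0$ we have $\eta=0$, while $b$ equals $(a^2-1)r^2$ and $(4a^2+1)\Delta^2$,
respectively. These cannot both vanish identically, so $4b^3+27\eta^2\not\equiv0$.

The coordinates $(X_\kappa,Y_\kappa)$ prescribed for $\kappa$ satisfy
\[
Y_\kappa\mp\eta=\mp\theta X_\kappa-\varphi_{\pm2}\varphi_{\mp1}^2 .
\]
Hence $Y_\kappa^2-(\theta X_\kappa-\eta)^2=\varphi_2\varphi_{-2}X_\kappa^2$, so this point lies
on \eqref{E}. The same relations and \eqref{F3} give \eqref{star}. Since $X_\kappa\ne0$, we
have $\kappa\pm\delta\notin\Gamma$, and $\nu$ exists. Then \eqref{F1} gives
$\Phi(-\delta)=\varphi_{-1}$.

From \eqref{E} we find $\wp''(\delta)=-4\theta\eta$. Therefore
$2\zeta(\delta)-\zeta(2\delta)=-\wp''(\delta)/(2\wp'(\delta))=\theta$. Finally, \eqref{F2} with
$(u,s)=(\pm2\delta,\mp\delta)$, together with \eqref{star}, gives
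$\Phi(\pm2\delta)\varphi_{\mp1}=\varphi_{\pm2}\varphi_{\mp1}$.
\end{proof}

\section{General solution of the HK-discretization of the three wave system}

The discrete equations of motion are
\begin{equation}\label{dTW}
\left\{\begin{array}{l}
(1-a_i)\wt x_i-(1+a_i)x_i=\wt y_jy_k+y_j\wt y_k,\\[2pt]
(1+a_i)\wt y_i-(1-a_i)y_i=\wt x_jx_k+x_j\wt x_k .
\end{array}\right.
\end{equation}
The determinant of this linear system for $(\wt x,\wt y)$ has the leading term
$\pm4\prod x_iy_i$. The same holds for the inverse map, so \eqref{dTW} is birational.

Given an initial point $(x,y)$, set
\[
t_i=1-a_ja_k-x_iy_i,\qquad T=t_1t_2t_3,
\]
and define six numbers $\varphi_i^\pm$ by the linear equations
\begin{equation}\label{lin}
\varphi_j^\pm+\varphi_k^\pm=(\pm1-a_i)t_i .
\end{equation}
With $S=\sum t_i$ and $S'=\sum a_it_i$, we have
$\varphi_i^\pm=\frac12(\pm S-S')-(\pm1-a_i)t_i$. Therefore
\[
X_i:=\varphi_i^+\varphi_i^-=\tfrac14(S'^2-S^2)+(1-a_ia_j)t_it_j+(1-a_ia_k)t_it_k .
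\]
It follows that the number
\begin{equation}\label{X0}
X_0:=X_i+t_jt_kx_iy_i=\tfrac14(S'^2-S^2)+\sum_{m<n}(1-a_ma_n)t_mt_n-T
\end{equation}
does not depend on $i$. Let $\Pi^\pm=\varphi_1^\pm\varphi_2^\pm\varphi_3^\pm$. If $X_0\ne0$,
define $\ell$ by
\[
L(X)=\ell X+\tfrac12(\Pi^++\Pi^-),\qquad L(X_0)=\tfrac12T(y_1y_2y_3-x_1x_2x_3).
\]
By \eqref{X0} and $X_1X_2X_3=\Pi^+\Pi^-$, the cubic
\begin{equation}\label{ETW}
Y^2=L(X)^2+(X-X_1)(X-X_2)(X-X_3)
\end{equation}
contains the points
\begin{gather*}
\delta\leftrightarrow\bigl(0,\tfrac12(\Pi^--\Pi^+)\bigr),\qquad
\kappa_i\leftrightarrow\bigl(X_i,-L(X_i)\bigr),\\
u_0\leftrightarrow\bigl(X_0,\tfrac12T(x_1x_2x_3+y_1y_2y_3)\bigr).
\end{gather*}
The points $\kappa_i$ are the intersections of the cubic with a line, so we may take
$\kappa_1+\kappa_2+\kappa_3=0$. Set $\Phi_i(u)=\Phi(u;\kappa_i,\nu_i)$, where $\nu_1,\nu_2$ are
chosen so that $\Phi_i(\delta)=\varphi_i^+$ for $i=1,2$, and $\nu_3=-\nu_1-\nu_2$.

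\begin{theorem}\label{thTW}
Suppose that $TX_0\prod_i(X_ix_iy_i)\ne0$ and that \eqref{ETW} is smooth. Then the orbit of
$(x,y)$ under \eqref{dTW} is given by
\begin{equation}\label{solTW}
x_i(u)=x_i\,\frac{\Phi_i(u)}{\Phi_i(u_0)},\qquad y_i(u)=y_i\,\frac{\Phi_i(-u)}{\Phi_i(-u_0)} .
\end{equation}
Unless $a_1=a_2=a_3=\pm1$, these assumptions hold at a generic point, and $t_1/t_3$, $t_2/t_3$,
$\ell/t_3$ are independent integrals.
\end{theorem}

\begin{proof}
The elliptic functions $F=\Phi_1\Phi_2\Phi_3$ and $L(X)-Y$ have the same zeros and the same
leading term $u^{-3}$, so they coincide. Thus $F(\delta)=\Pi^+$, whence
$\Phi_3(\delta)=\varphi_3^+$. By \eqref{F1}, $\Phi_i(-\delta)=\varphi_i^-$. Moreover,
$F(u_0)=-Tx_1x_2x_3$ and $F(-u_0)=Ty_1y_2y_3$.

Put $\alpha_i=x_i/\Phi_i(u_0)$ and $\beta_i=y_i/\Phi_i(-u_0)$. Then
$\alpha_1\alpha_2\alpha_3=-1/T$ and $\beta_1\beta_2\beta_3=1/T$. By \eqref{F1} and \eqref{X0},
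also $\alpha_i\beta_i=-1/(t_jt_k)$. Consequently
\begin{equation}\label{ab}
\alpha_i=-t_i\beta_j\beta_k,\qquad \beta_i=t_i\alpha_j\alpha_k .
\end{equation}

The function $\Phi_j(u+\delta)\Phi_k(u)+\Phi_j(u)\Phi_k(u+\delta)$ has the multipliers of
$\Phi_i(-u)$. Its residues are $\varphi_j^++\varphi_k^+$ at $u=0$ and
$\varphi_j^-+\varphi_k^-$ at $u=-\delta$. By \eqref{lin},
\begin{multline*}
\Phi_j(u+\delta)\Phi_k(u)+\Phi_j(u)\Phi_k(u+\delta)\\
=t_i\bigl((1+a_i)\Phi_i(-u-\delta)-(1-a_i)\Phi_i(-u)\bigr).
\end{multline*}
In view of \eqref{ab}, this identity multiplied by $\alpha_j\alpha_k$ is the second equation in
\eqref{dTW}. Replacing $u$ by $-u-\delta$ and multiplying by $\beta_j\beta_k$, we get the first.

The functions $t_1,t_2,t_3$ and $y_1y_2y_3-x_1x_2x_3$ are algebraically independent. By
\eqref{X0}, $X_0\not\equiv0$, so $t_1,t_2,t_3,\ell$ are independent as well. The linear form
$\varphi_i^\pm$ vanishes identically only if $a_1=a_2=a_3=\pm1$. The discriminant of the
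right-hand side of \eqref{ETW} is a polynomial in $\ell$ with the leading term
$4X_1X_2X_3\ell^6$. This proves genericity.

Along \eqref{solTW} we have
\[
x_iy_i=\frac{X(u)-X_i}{t_jt_k},\qquad y_1y_2y_3-x_1x_2x_3=\frac{2L(X(u))}{T}.
\]
Hence, at the point with parameter $u$, the numbers $t_i$, $X_0$, $\ell$ take the values
$ct_i$, $c^2X(u)$, $c\ell$, where $c=1+(X_0-X(u))/T$. So their stated ratios are conserved.
\end{proof}

\section{The five-dimensional family}

The HK-discretization of \eqref{M} is
\begin{equation}\label{dM}
\left\{\begin{array}{l}
(1-M(z))\wt v=(1+M(\wt z))v,\\[2pt]
(1+M(z))\wt w=(1-M(\wt z))w,\\[2pt]
\wt z-z=\det(\wt v,w)+\det(v,\wt w).
\end{array}\right.
\end{equation}
Write $M(z)=a+U(z)$ with $U$ traceless, and assume that $\det U(z)$ is non-constant with simple
roots. At $v=w=0$, the determinant of the linear system for $(\wt v,\wt w,\wt z)$ equals
$\det(1-M(z))\det(1+M(z))\not\equiv0$. The same holds for the inverse map, so \eqref{dM} is
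birational.

On traceless matrices we use the scalar product $\langle P,Q\rangle=\frac12\tr PQ$ and the
orthogonal basis
\[
B=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad C=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
D=CB=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
with $B^2=C^2=-D^2=1$. Since $SL_2$ acts on this space as $SO_3$, two pairs of traceless
matrices with the same non-degenerate Gram matrix are conjugate under $SL_2$.

An affine change of $z$, accompanied by a rescaling of $w$, brings
$\langle U,U\rangle=-\det U$ to the form $z^2-\lambda^2$ with $\lambda\ne0$, or to the form
$z$. Thus only two normal forms have to be considered:
\begin{equation}\label{NF}
U(z)=zB+\lambda D\quad(\lambda\neq0),\qquad\text{and}\qquad
U(z)=\begin{pmatrix}0&1\\z&0\end{pmatrix}.
\end{equation}

The Ansatz is the same for both. Take an admissible quadruple, with $\delta$ and $\Phi$ as in
Lemma \ref{lemE}. Let $\psi(u)=(\Phi(u-p),\Phi(u+p))^{\rm T}$, where $2p\notin\Gamma$, and set
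\begin{equation}\label{ans}
\begin{gathered}
z(u)=\zeta(u-p)-\zeta(u+p)+z_*,\\
v(u)=\rho\,G\psi(u),\qquad w(u)=\frac{G\psi(-u)}{2\Delta\rho\det G},
\end{gathered}
\end{equation}
with constants $z_*\in\bbC$, $G\in GL_2$ and $\rho\ne0$. The function $z(u)$ is even and
elliptic of order 2.

\begin{lemma}\label{lemA}
{\rm(a)} For every $s\notin\Gamma$,
\begin{equation}\label{W}
\det\bigl(v(u+s),w(u)\bigr)=\frac{\Phi(s)}{2\Delta}\bigl(z(u+s)-z(u)\bigr).
\end{equation}

{\rm(b)} If \eqref{ans} satisfies the first equation in \eqref{dM}, it satisfies all three.

{\rm(c)} Let $(v,w,z)$ be a point with $v,w\neq0$ and $z=z(u_0)$. Suppose that $v_1w_1$,
$v_2w_2$ and $v_1w_2+v_2w_1$ have the same values there as on \eqref{ans} at $u_0$. Then this
point is the value of \eqref{ans} at $u_0$ or at $-u_0$, for a suitable $\rho$.
\end{lemma}

\begin{proof}
(a) Apply \eqref{F2} to both products in
\[
\det(\psi(u+s),\psi(-u))=\Phi(u+s-p)\Phi(p-u)-\Phi(u+s+p)\Phi(-u-p).
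\]
The terms containing $\kappa$ cancel, and $\Phi(s)(z(u+s)-z(u))$ remains.

(b) The substitution $u\mapsto-u-\delta$ turns the first equation into the second. By
\eqref{W} with $s=\pm\delta$, the right-hand side of the third equation equals
$(\varphi_1-\varphi_{-1})(\wt z-z)/(2\Delta)=\wt z-z$.

(c) The three numbers are the coefficients of the binary form
$(v_1s_1+v_2s_2)(w_1s_1+w_2s_2)$. Its factors are unique up to order and reciprocal scaling,
and $u_0\mapsto-u_0$ changes their order.
\end{proof}

\section{General solution for the first normal form}

Let $U(z)=zB+\lambda D$. For vectors in $\bbC^3$ write $[h,k]=h_1k_1+h_2k_2-h_3k_3$. Given a
point $(v,w,z)$, put
\[
n_1=v_2w_2-v_1w_1,\qquad n_2=v_1w_2+v_2w_1,\qquad n_3=v_1w_1+v_2w_2 .
\]
These are the numbers $\det(Pv,w)$ for $P=B,C,D$. Consider the following equations for
$h\in\bbC^3$:
\begin{equation}\label{h}
\left\{\begin{array}{l}
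(1+a^2-\lambda^2-z^2)h_1-2a\lambda h_2-2\lambda zh_3=2(n_1-1),\\[3pt]
-2a\lambda h_1+(1-a^2+\lambda^2-z^2)h_2-2azh_3=2n_2,\\[3pt]
-2\lambda zh_1-2azh_2+(1-a^2-\lambda^2-z^2)h_3+\dfrac{2\lambda z[h,h]}{1+h_1}=2n_3 .
\end{array}\right.
\end{equation}

They can be solved rationally. For $z(1+a^2+\lambda^2-z^2)\ne0$, the first two equations have a
unique solution $h^\circ$ with $h_1^\circ=0$. Their general solution is $h=h^\circ+sk$, where
\[
k=(2\lambda z,\ 2az,\ 1-a^2-\lambda^2-z^2).
\]
The third equation reads $k_1[h,h]=(1+h_1)([h,k]+2n_3)$. The terms with $s^2$ cancel, and
\begin{equation}\label{s}
s=\frac{[h^\circ,k]+2n_3-k_1[h^\circ,h^\circ]}{k_1([h^\circ,k]-2n_3)-[k,k]} .
\end{equation}
For fixed $z$, the vector $h^\circ$ is an invertible affine function of $(n_1,n_2)$. The
fractional-linear function \eqref{s} of $n_3$ is invertible unless
$[k-k_1h^\circ,k-k_1h^\circ]=0$. Hence the map $(z,n)\mapsto(z,h)$ is birational.

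For a solution $h$ with $(1+h_1)[h,h]\ne0$, fix either square root and set
\begin{equation}\label{quadQ}
\begin{gathered}
\Delta=[h,h]^{-1/2},\qquad \mu=-\Delta(1+h_1),\qquad \chi=\Delta(\lambda h_2-ah_1),\\
r=\frac1\mu,\qquad \tau=\Delta+\frac\mu2-\frac{1+a^2+\lambda^2}{2\mu}.
\end{gathered}
\end{equation}
We will also need the matrices
\begin{equation}\label{K}
\begin{gathered}
K_\pm=-(a\pm1)B+\lambda C,\\
\cK_\pm=\begin{pmatrix}\varphi_{\pm1}\pm\mu&-\Phi(\pm\delta-2p)\\
\Phi(\pm\delta+2p)&-\varphi_{\pm1}\mp\mu\end{pmatrix}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thQ}
Suppose that $v,w\ne0$, that $h$ solves \eqref{h} with $(1+h_1)[h,h]\ne0$, and that the
quadruple \eqref{quadQ} is admissible. Then the orbit of $(v,w,z)$ is given by \eqref{ans} with
\[
2p\leftrightarrow\Bigl(\frac\eta\mu,\ \frac{\lambda\eta\Delta h_3}{\mu^2}\Bigr),\qquad
z_*=\tfrac12\bigl(\zeta(\delta+2p)-\zeta(\delta-2p)\bigr),
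\]
where $G\in SL_2$ is determined up to sign by $K_\pm G=G\cK_\pm$. The phase $u_0$ is one of the
two solutions of $z(u_0)=z$, and $\rho$ is found from $v(u_0)=v$.

The assumptions hold at a generic point, and $h_1,h_2,h_3$ are independent rational integrals.
\end{theorem}

\begin{proof}
\emph{Step 1: a bilinear identity.} For the moment, choose $p$ subject only to
$X(2p)=\eta/\mu$. Then $2p$ and $2p\pm\delta$ are not periods. By \eqref{F3},
\begin{equation}\label{mu}
\zeta(u)-\tfrac12\bigl(\zeta(u+2p)+\zeta(u-2p)\bigr)=\frac{\wp'(u)}{2(\wp(2p)-\wp(u))},
\end{equation}
and at $u=\delta$ this equals $\mu$. Hence $z(\pm(p+\delta))=\mu$ and $z(\pm(p-\delta))=-\mu$.
With the standard basis $e_1,e_2$ of $\bbC^2$, definition \eqref{K} says that
\begin{equation}\label{vals}
\begin{aligned}
\psi(p+\delta)&=(\cK_+-\mu)e_1,&\qquad \psi(-p+\delta)&=-(\cK_++\mu)e_2,\\
\psi(p-\delta)&=(\cK_-+\mu)e_1,&\qquad \psi(-p-\delta)&=-(\cK_--\mu)e_2 .
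\end{aligned}
\end{equation}
So the residues of $z\wt\psi+\wt z\psi$ at $p$, $-p$, $p-\delta$, $-p-\delta$ are
$\cK_+e_1$, $\cK_+e_2$, $\cK_-e_1$, $\cK_-e_2$. Therefore
\begin{equation}\label{bil}
z\wt\psi+\wt z\psi=\cK_-\wt\psi+\cK_+\psi .
\end{equation}

\emph{Step 2: the equations of motion.} Applying \eqref{F2} to both products, we find
\[
\varphi_{\pm1}^2-\Phi(\pm\delta+2p)\Phi(\pm\delta-2p)=\pm2\mu\varphi_{\pm2}.
\]
By \eqref{phi} and \eqref{quadQ}, it follows that
\[
\langle\cK_\pm,\cK_\pm\rangle=\mu^2\pm2\mu(\varphi_{\pm1}+\varphi_{\pm2})=(1\pm a)^2+\lambda^2 .
\]
Let $\pi_\pm=\Phi(\delta\pm2p)\Phi(-\delta\mp2p)=\wp(\kappa)-\wp(\delta\pm2p)$.
Differentiating \eqref{mu} at $u=\delta$ gives
$\frac12(\pi_++\pi_-)=\varphi_1\varphi_{-1}-2\mu(\mu-\theta)$. Thus
\begin{align*}
\langle\cK_+,\cK_-\rangle&=(\varphi_1+\mu)(\varphi_{-1}-\mu)-\tfrac12(\pi_++\pi_-)\\
&=\mu^2-2\mu(\Delta+\theta)=a^2+\lambda^2-1 .
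\end{align*}
The pair $K_\pm$ has the same Gram matrix, of determinant $4\lambda^2\ne0$. Hence
$K_\pm=G\cK_\pm G^{-1}$ with $G\in SL_2$, unique up to sign.

The first equation in \eqref{dM}, multiplied by $B$, reads
$z\wt v+\wt zv=K_-\wt v+K_+v$. It follows from \eqref{bil}. By Lemma \ref{lemA}(b),
\eqref{ans} solves \eqref{dM}.

\emph{Step 3: the sign of $p$.} Let $H=GCG^{-1}$. We have
\[
\langle H,K_\pm\rangle=\varphi_{\pm1}\pm\mu=\Delta\bigl(\lambda h_2-(a\pm1)h_1\bigr),
\]
so $\langle H,B\rangle=\Delta h_1$ and $\langle H,C\rangle=\Delta h_2$. Since
$\langle H,H\rangle=1=\Delta^2[h,h]$, we get $\langle H,D\rangle=\pm\Delta h_3$. On the other
hand, $K_+K_--K_-K_+=4\lambda D$, and therefore
\[
4\lambda\langle H,D\rangle=\pi_+-\pi_-
=\frac{\wp'(\delta)\wp'(2p)}{(\wp(2p)-\wp(\delta))^2}=\frac{4\mu^2Y(2p)}{\eta}.
\]
Replacing $p$ by $-p$ if necessary, we achieve $\langle H,D\rangle=\Delta h_3$. Then $2p$ is
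the point named in the theorem.

\emph{Step 4: the initial point.} For traceless $P$, consider
\[
Q_P=\det\bigl(PG\psi(u),G\psi(-u)\bigr)=2\Delta\det\bigl(Pv(u),w(u)\bigr).
\]
This is an even elliptic function with at most double poles at $\pm p$. Hence it is a
polynomial of degree at most 2 in $z=z(u)$. The coefficient of $z^2$ is
$-\langle H,P\rangle$. By \eqref{vals}, its values at $z=\pm\mu$ are
\[
\pm\tfrac12\tr\bigl((1\pm H)(K_-\pm\mu)P(K_+\mp\mu)\bigr).
\]
These three data determine it:
\[
Q_P=\tfrac12\tr\Bigl(H(K_-+z)P(K_+-z)+\mu P(K_+-K_-)+\frac z\mu PK_+K_-\Bigr).
\]
Here $K_+-K_-=-2B$. The traceless part of $K_+K_-$ is $2\lambda D$. The traceless parts of
$(K_-+z)P(K_+-z)$ for $P=B,C,D$ are, respectively,
\begin{gather*}
-(1-a^2+\lambda^2+z^2)B-2a\lambda C-2\lambda zD,\\
-2a\lambda B+(1-a^2+\lambda^2-z^2)C-2azD,\\
-2\lambda zB-2azC+(1-a^2-\lambda^2-z^2)D .
\end{gather*}
Divide $Q_B,Q_C,Q_D$ by $\Delta$, and use $\mu/\Delta=-(1+h_1)$ and
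$1/(\mu\Delta)=-[h,h]/(1+h_1)$. The result is that equations \eqref{h} hold identically along
\eqref{ans}, with the given $h$. By Lemma \ref{lemA}(c), the solution passes through the initial
point. Since \eqref{h} determines $h$ at a generic point, $h$ is an integral.

\emph{Step 5: genericity.} The map $(v,w,z)\mapsto(z,n)$ is dominant and $(z,n)\mapsto(z,h)$ is
birational, so $h_1,h_2,h_3$ are independent. As $\lambda\ne0$, the numbers $\chi,\Delta,\mu$
are independent too. Hence the point
\[
(\chi:\Delta:\tau:r)=\bigl(\mu\chi:\mu\Delta:\mu\Delta+\tfrac12(\mu^2-1-a^2-\lambda^2):1\bigr)
\]
ranges over a dense subset of $\mathbb P^3$. Lemma \ref{lemE} completes the proof.
\end{proof}

\section{General solution for the second normal form}

Now let $U(z)$ be the second matrix in \eqref{NF}. It is convenient to use the variables
\[
x_\pm=(1\pm a)v_1\pm v_2,\qquad y_\pm=(1\pm a)w_1\pm w_2,\qquad \xi=z-1-a^2 .
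\]
Define three rational functions
\begin{equation}\label{IJ}
\begin{gathered}
I=\frac{x_-y_--x_+y_+-4a}{2\xi},\qquad J=\xi+\tfrac12(x_+y_++x_-y_-),\\
\Delta=\frac{\xi^2+4\xi-2J+4a(I-a)}{2(I^2-1)-4v_1w_1},
\end{gathered}
\end{equation}
and complete $\Delta$ to a quadruple by
\begin{equation}\label{quadL}
\chi=I\Delta,\qquad \tau=\tfrac12\bigl(J+(1+I^2)\Delta\bigr)-aI,\qquad r=2 .
\end{equation}

\begin{theorem}\label{thL}
Suppose that $v,w\ne0$, that the denominators in \eqref{IJ} do not vanish, and that the
quadruple \eqref{quadL} is admissible. Then the orbit of $(v,w,z)$ is given by
\begin{gather*}
x_\pm(u)=\rho\,\Phi(u\pm\delta/2),\qquad y_\pm(u)=\frac{\Phi(-u\pm\delta/2)}{\rho\Delta},\\
z(u)=\zeta(u-\delta/2)-\zeta(u+\delta/2)+\zeta(\delta)+\Delta-1+a^2,
\end{gather*}
with $u_0$ and $\rho$ as in Theorem \ref{thQ}. The assumptions hold at a generic point, and
$I,J,\Delta$ are independent integrals.
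\end{theorem}

\begin{proof}
These formulas are \eqref{ans} with $p=\delta/2$ and
$G=\frac12\left(\begin{smallmatrix}1&1\\-1-a&1-a\end{smallmatrix}\right)$. By Lemma
\ref{lemA}(b), only the first equation in \eqref{dM} needs a check. Its first row is
$\wt x_-=x_+$, which is clear. With $s=u+\delta/2$, its second row reads
\begin{multline*}
(1+a)^2\Phi(s-\delta)-2(1-a^2)\Phi(s)+(1-a)^2\Phi(s+\delta)\\
=z\bigl(\Phi(s)+\Phi(s+\delta)\bigr)+\wt z\bigl(\Phi(s-\delta)+\Phi(s)\bigr).
\end{multline*}
Put $z_0=\Delta-1+a^2$. The function $z+\wt z$ is regular at $s=0$, with the value $2z_0$, so
all poles on the right are simple. The residues at $s=\delta,0,-\delta$ are
\[
\theta+z_0+\varphi_1+\varphi_2,\qquad 2z_0-\varphi_1+\varphi_{-1},\qquad
\theta+z_0-\varphi_{-1}-\varphi_{-2}.
\]
By \eqref{phi} with $r=2$, they equal $(1+a)^2$, $-2(1-a^2)$ and $(1-a)^2$. This proves the
equation.

Next we evaluate \eqref{IJ} along the solution. Let $Z=z-z_0=\xi+2-\Delta$. By \eqref{F2} and
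\eqref{star},
\[
\Delta x_\pm y_\pm=\pm\varphi_{\pm1}(\theta-Z)+\varphi_{\pm2}\varphi_{\mp1}.
\]
Here $\theta-Z=\tau-\Delta-\xi$, and $2\tau\Delta-\Delta^2-\chi^2+2a\chi=J\Delta$ by
\eqref{quadL}. Hence
\begin{equation}\label{r1}
x_\pm y_\pm=J-\xi\mp(I\xi+2a).
\end{equation}
By \eqref{F3}, $Z^2=\wp(u-p)+\wp(u+p)+\wp(\delta)$. Also, $3\wp(\delta)$ is the coefficient of
$X^2$ in \eqref{E}. So \eqref{F1} gives
\begin{align*}
\Delta(x_+y_-+x_-y_+)&=2\wp(\kappa)+\wp(\delta)-Z^2
=\varphi_1\varphi_{-1}+\varphi_2\varphi_{-2}+\theta^2-Z^2\\
&=2J-4a(I-a)-\xi^2-4\xi+2\Delta(\xi-J+I^2-1).
\end{align*}
Since $4v_1w_1=(x_++x_-)(y_++y_-)$, we obtain
\begin{equation}\label{r2}
4v_1w_1=2(I^2-1)-\frac{\xi^2+4\xi-2J+4a(I-a)}{\Delta}.
\end{equation}

Relations \eqref{r1}, \eqref{r2} are \eqref{IJ} solved for $x_+y_+$, $x_-y_-$ and $v_1w_1$.
These three products determine $v_1w_2+v_2w_1$ and $v_2w_2$. By Lemma \ref{lemA}(c), the
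solution passes through the initial point, and $I,J,\Delta$ are constant along it.

The same relations show that $(z,x_+y_+,x_-y_-,v_1w_1)\mapsto(z,I,J,\Delta)$ is birational.
Thus $I,J,\Delta$ are independent, and so are $\chi,\Delta,\tau$. By Lemma \ref{lemE}, the
quadruple of a generic point is admissible.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Volterra chains with $N=3$ and $N=4$}\label{sVC}

We restore $\ep$ and write $H_1=\sum q_n$. For $N=3$, let $\omega=e^{2\pi\ii/3}$ and
\[
q_n=\frac{H_1}3+\frac{\ii}{\sqrt3\,\ep}\bigl(\omega^nx-\omega^{-n}y\bigr),\qquad
a=\frac{\ii\ep H_1}{\sqrt3}.
\]
Then \eqref{VC} becomes $\ep\dot x=ax+y^2$, $\ep\dot y=-ay+x^2$. So dVC$_3$ is the restriction
of \eqref{dTW}, with all $a_i=a$, to the plane $x_i=x$, $y_i=y$.

On this plane $t_1=t_2=t_3$ and $X_i=-\frac14(1-a^2)t_1^2$, while $t_1$ and $\ell$ are still
independent. For $a^2\ne1$, Theorem \ref{thTW} therefore applies to its generic point. The three
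points $\kappa_i$ coincide, so they are 3-torsion points, in accordance with \cite{PPS}.

For $N=4$, set
\begin{gather*}
z=\frac\ep2(q_1-q_2+q_3-q_4),\qquad v=\frac{\ep}{\sqrt2}\,(q_1-q_3,\ q_2-q_4)^{\rm T},\\
w=-Cv,\qquad \lambda=\frac{\ep H_1}2 .
\end{gather*}
Then $\ep\dot v=(zB+\lambda D)v$ and $\ep\dot z=2v_1v_2=\det(v,w)$. So dVC$_4$ is the
restriction of \eqref{dM}, in the first normal form with $a=0$, to the subspace $w=-Cv$. Its
known integrals \cite{PPS2} are
\[
I_1=\frac{4\ep^2q_1q_3}{1-\ep^2(q_2-q_4)^2},\qquad I_2=\frac{4\ep^2q_2q_4}{1-\ep^2(q_1-q_3)^2}.
\]
The next theorem is the counterpart for $N=4$ of Fedorov's result for $N=3$.

\begin{theorem}
Let $d=1-I_1I_2$ and $R=\ep^2H_1^2-(1+I_1)(1+I_2)$. The orbit of a generic point under dVC$_4$
is given by Theorem \ref{thQ} with
\begin{equation}\label{hVC}
h=\frac1d\,\bigl(-2-I_1-I_2,\ 0,\ I_1-I_2\bigr).
\end{equation}
Up to a rescaling $(X,Y)\mapsto(c^2X,c^3Y)$, the curve and the shift are
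\[
Y^2=(X+d^2)\bigl(X^2-2R(1+I_1I_2)X+R^2d^2\bigr),\qquad \delta\leftrightarrow(0,Rd^2),
\]
and $\kappa\leftrightarrow(-d^2,0)$ is a half-period.
\end{theorem}

\begin{proof}
Here $n=(v_1^2+v_2^2,\,0,\,v_2^2-v_1^2)$, so $h_2=0$. The difference and the sum of the first and
third equations in \eqref{h} are
\begin{align*}
2(2v_1^2-1)&=(h_1-h_3)\Bigl(1-(z-\lambda)^2-\frac{2\lambda z(h_1+h_3)}{1+h_1}\Bigr),\\
2(2v_2^2-1)&=(h_1+h_3)\Bigl(1-(z+\lambda)^2+\frac{2\lambda z(h_1-h_3)}{1+h_1}\Bigr).
\end{align*}
They imply
\begin{align*}
I_1&=\frac{(z+\lambda)^2-2v_1^2}{1-2v_2^2}=\frac{2+h_1-h_3}{h_1+h_3},\\
I_2&=\frac{(z-\lambda)^2-2v_2^2}{1-2v_1^2}=\frac{2+h_1+h_3}{h_1-h_3}.
\end{align*}
Solving for $h$ gives \eqref{hVC}. In particular, $(z,h_1,h_3)\mapsto(z,v_1^2,v_2^2)$ is
birational, so \eqref{hVC} solves \eqref{h} at a generic point.

Now \eqref{quadQ} gives $(\chi:\Delta:\tau:r)=(0:d:d-2-\frac12R:4)$. For this representative,
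$\varphi_{\pm1}=\pm d$, $\varphi_{\pm2}=\mp\tau$, $\theta=2-d-\frac12R$ and $\eta=Rd^2$.
Substitution into \eqref{E} yields the stated curve. Its roots $-d^2$ and
$R(1\pm\sqrt{I_1I_2})^2$ are generically distinct, so the quadruple is generically admissible.
\end{proof}

\section{The Kirchhoff system, the Lagrange top and the Gaudin model}\label{sTop}

For $\mathbf m,\mathbf p\in\bbC^3$, consider the Kirchhoff equations
\begin{equation}\label{top}
\dot{\mathbf m}=\mathbf m\times\frac{\partial\mathcal H}{\partial\mathbf m}
+\mathbf p\times\frac{\partial\mathcal H}{\partial\mathbf p},\qquad
\dot{\mathbf p}=\mathbf p\times\frac{\partial\mathcal H}{\partial\mathbf m},
\end{equation}
with
\[
\mathcal H=\tfrac12\bigl(\alpha_1(m_1^2+m_2^2)+\alpha_3m_3^2+\beta p_3^2\bigr)+gm_3+\gamma p_3,
\qquad\alpha_1\ne0 .
\]
The Kirchhoff system is the case $g=\gamma=0$, and the Lagrange top is the case $g=\beta=0$. The
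general case is a heavy symmetric gyrostat in an ideal fluid.

Both \eqref{top} and its HK-discretization preserve $m_3$. Put $\Omega=\alpha_3m_3+g$ and
\[
v=\begin{pmatrix}m_1+\ii m_2\\p_1+\ii p_2\end{pmatrix},\qquad
w=\frac{\alpha_1}{2\ii}\begin{pmatrix}m_1-\ii m_2\\p_1-\ii p_2\end{pmatrix},\qquad z=p_3 .
\]
Then \eqref{top} takes the form \eqref{M} with
\[
M(z)=\ii\begin{pmatrix}\alpha_1m_3-\Omega&-\beta z-\gamma\\ \alpha_1z&-\Omega\end{pmatrix},
\qquad \det U(z)=\tfrac14\alpha_1^2m_3^2-\alpha_1z(\beta z+\gamma).
\]
The assumption of Theorem \ref{main} reads $\gamma^2+\alpha_1\beta m_3^2\ne0$.

For the Wronskians of order $n$ we write $W_i^{(n)}=m_i^{(n)}p_i-m_ip_i^{(n)}$, where the
superscript denotes the $n$-th iterate. Petrera and Suris \cite{PS} established a linear
relation between them for small $n$, relying on computer algebra, and suggested that it exists
for all $n$.

\begin{theorem}
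Let $\ep\ne0$, and fix $m_3$ with $\gamma^2+\alpha_1\beta m_3^2\ne0$. A generic orbit of the
HK-discretization of \eqref{top} is given by Theorem \ref{thQ} if $\beta\ne0$, and by Theorem
\ref{thL} if $\beta=0$. For every $n\ge1$, along such an orbit,
\[
c\,\bigl(W_1^{(n)}+W_2^{(n)}\bigr)+c'\,W_3^{(n)}=0
\]
with constants $(c,c')\ne(0,0)$ depending on the orbit and on $n$.
\end{theorem}

\begin{proof}
The first claim follows from the degree of $\det U(z)$. For the second, note that
\begin{gather*}
W_1^{(n)}+W_2^{(n)}=\frac{\ii}{\alpha_1}\bigl(\det(v^{(n)},w)-\det(v,w^{(n)})\bigr),\\
W_3^{(n)}=-m_3\bigl(z^{(n)}-z\bigr).
\end{gather*}
If $n\delta\in\Gamma$, then $W_3^{(n)}=0$. Otherwise, \eqref{W} with $s=\pm n\delta$ shows that
both determinants are constant multiples of $z^{(n)}-z$. This property is not affected by the
passage to the normal form.
\end{proof}

Finally, the two-spin Gaudin model is
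\[
\dot{\mathbf s}=\mathbf s\times\mathbf s'+\omega_1\,\mathbf e_3\times\mathbf s,\qquad
\dot{\mathbf s}'=\mathbf s'\times\mathbf s+\omega_2\,\mathbf e_3\times\mathbf s' .
\]
It preserves $c=s_3+s_3'$. In the variables $z=s_3$, $v=(s_1+\ii s_2,\,s_1'+\ii s_2')^{\rm T}$
and $w=\frac{\ii}2(s_1-\ii s_2,\,s_1'-\ii s_2')^{\rm T}$, it is system \eqref{M} with
\[
M(z)=\ii\begin{pmatrix}\omega_1-c+z&z\\c-z&\omega_2-z\end{pmatrix}.
\]
Here $\det U(z)=\frac14(\omega_1-\omega_2-c)^2+(\omega_1-\omega_2)z$. For
$\omega_1\ne\omega_2$, its HK-discretization is therefore solved by Theorem \ref{thL}.

\section{Conclusions}

The two Volterra maps of \cite{PPS} lie in families of dimensions six and five, whose equations
of motion are addition formulas for Hermite's function. This point of view has the following
advantages.
\begin{itemize}
\item It starts from the initial point. Generality of the solution is proved, and the
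invariants $g_2,g_3$ follow from \eqref{g2g3} and the explicit cubics \eqref{E}, \eqref{ETW}.
\item It produces the integrals together with the solution, and it treats iterates of all
orders at once.
\end{itemize}
We have not treated the exceptional initial points, in particular those with a singular cubic,
nor pencils $M(z)$ for which $\det U(z)$ is constant or has a double root. The method also
relies on a known pole structure, so it does not replace the experimental procedure of
\cite{PPS} for an arbitrary birational map.

\begin{thebibliography}{99}

\bibitem{ASW} J.~Alonso, Yu.B.~Suris, K.~Wei, \emph{A three-dimensional generalization of QRT
maps}, J. Nonlinear Sci. \textbf{33} (2023), 117.

\bibitem{HK} R.~Hirota, K.~Kimura, \emph{Discretization of the Euler top}, J. Phys. Soc. Japan
\textbf{69} (2000), 627--630.

\bibitem{K} W.~Kahan, \emph{Unconventional numerical methods for trajectory calculations},
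unpublished lecture notes, 1993.

\bibitem{Ki} K.~Kimura, \emph{Interpolation solves open questions in discrete integrable system}
(in Japanese), RIMS K\^oky\^uroku \textbf{1381}, 190 ff.

\bibitem{KH} K.~Kimura, R.~Hirota, \emph{Discretization of the Lagrange top}, J. Phys. Soc.
Japan \textbf{69} (2000), 3193--3199.

\bibitem{Kr} I.M.~Krichever, \emph{Elliptic solutions of the Kadomtsev--Petviashvili equation
and integrable systems of particles}, Funct. Anal. Appl. \textbf{14} (1980), 282--290.

\bibitem{PPS2} M.~Petrera, A.~Pfadler, Yu.B.~Suris, \emph{On integrability of Hirota--Kimura
type discretizations}, Regul. Chaotic Dyn. \textbf{16} (2011), 245--289.

\bibitem{PPS} M.~Petrera, A.~Pfadler, Yu.B.~Suris (with an appendix by Yu.N.~Fedorov),
\emph{On the construction of elliptic solutions of integrable birational maps},
arXiv:1409.1741.

\bibitem{PSS} M.~Petrera, J.~Smirin, Yu.B.~Suris, \emph{Geometry of the Kahan discretizations of
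planar quadratic Hamiltonian systems}, arXiv:1810.09928.

\bibitem{PS} M.~Petrera, Yu.B.~Suris, \emph{New results on integrability of the
Kahan--Hirota--Kimura discretizations}, arXiv:1805.12490.

\bibitem{Pf} A.~Pfadler, \emph{Bilinear discretization of integrable quadratic vector fields:
algebraic structure and algebro-geometric solutions}, PhD thesis, TU Berlin, 2011.

\bibitem{WW} E.T.~Whittaker, G.N.~Watson, \emph{A course of modern analysis}, 4th ed.,
Cambridge Univ. Press, 1927.

\end{thebibliography}

\end{document}
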